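\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{The average cost of Smale's Newton homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions of Armentano and Shub on the multivariate form of Smale's 1981 root-finding algorithm. Its average cost is finite for every number $n$ of equations and all degrees, and it is polynomial in the input size $N$ when the largest degree is at least $n^{1+\varepsilon}$. For fixed $n$ and equal degrees it is asymptotic to a constant times $\sqrt N$.
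\end{abstract}
\maketitle

\section{Introduction}

In 1981 Smale \cite{smale81} analyzed the following method for finding a root of a complex polynomial $f$. One picks a point $\zeta$, which is a root of $f-f(\zeta)$, and follows this root with Newton's method along the family $f-(1-t)f(\zeta)$, $0\le t\le 1$. Continuation methods of this kind later solved Smale's 17th problem, which asks for an approximate zero of a polynomial system in average polynomial time; see Shub and Smale \cite{bezout5}, Beltr\'an and Pardo \cite{BP}, B\"urgisser and Cucker \cite{BC}, and Lairez \cite{lairez1,lairez2}. None of these solutions, however, uses Smale's original homotopy.

Armentano and Shub \cite{AS} return to that homotopy and extend it to systems. They bound the average number of Newton steps in terms of an integral, which they call (I), and they ask: \emph{Is this integral finite, for all or for some numbers of variables? Is it polynomial in the input size for some range of dimensions and degrees?} To our knowledge both questions have remained open. We answer them in the affirmative.

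Let $\bd=(d_1,\dots,d_n)$ be positive integers. Let $\cH_\bd$ be the space of systems $f=(f_1,\dots,f_n)$, where $f_i$ is a complex homogeneous polynomial of degree $d_i$ in $X_0,\dots,X_n$. We put
\[
D:=\max_i d_i,\qquad \cD:=d_1\cdots d_n,\qquad N:=\dim_\C\cH_\bd=\sum_{i=1}^n\binom{n+d_i}{n}.
\]
The space $\cH_\bd$ carries the Bombieri--Weyl norm (see Section \ref{sec:bw}), and we call $f$ \emph{gaussian} if it has density $\pi^{-N}e^{-\Norm f^2}$.

For a unit vector $\zeta\in\C^{n+1}$ the \emph{Newton homotopy} of \cite{AS} is
\begin{equation}\label{homotopy}
f_t:=f-(1-t)\diag\big(\langle\,\cdot\,,\zeta\rangle^{d_i}\big)f(\zeta),\qquad 0\le t\le 1.
\end{equation}
It satisfies $f_0(\zeta)=0$ and $f_1=f$. For almost every $f$ the point $\zeta$ continues to a path $\zeta_t\in\PP^n$ of simple zeros of $f_t$ (Lemma \ref{path}).

If a unit vector $z$ represents a zero of $h\in\cH_\bd$, we write
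\[
M(h,z):=\diag\big(d_i^{-1/2}\big)\,Dh(z)|_{z^\perp},\qquad \mu(h,z):=\Norm h\,\Norm{M(h,z)^{-1}}.
\]
Here the norm of a matrix is its operator norm, so $\mu$ is the usual normalized condition number. Let $\Norm{\dot f_t}_{f_t}$ denote the speed of the curve $f_t$ in the projective space $\PP(\cH_\bd)$. The \emph{cost} of the homotopy is
\begin{equation}\label{cost}
L(f,\zeta):=\int_0^1\mu(f_t,\zeta_t)^2\,\Norm{\dot f_t}_{f_t}\dd t.
\end{equation}
By a theorem of Shub \cite{bezout6}, $O(1+D^{3/2}L(f,\zeta))$ steps of the projective Newton method suffice to follow the path to an approximate zero of $f$. Up to this factor $D^{3/2}$ and a universal constant, the integral of Armentano and Shub is
\[
E_\bd:=\mean L(f,\zeta),
\]
where $f$ is gaussian and $\zeta$ is uniformly distributed and independent of $f$.

In the next theorem, and throughout, $C,C_1,C_2$ denote absolute constants.

\begin{thm}\label{main}
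Let $n\ge1$.
\begin{enumerate}
\item For all degrees $\bd$ the average cost is finite, and
\[
E_\bd\le 8\,n^2\,\big(6+\log(n\cD)\big)^2\,\sqrt{\cD N}.
\]
\item If $D\ge n^{1+\varepsilon}$ for some $\varepsilon>0$, then
\[
E_\bd\le C\,(1+\varepsilon^{-1})^2\,(\log N)^4\,N^{1+\frac1{2\varepsilon}}.
\]
\end{enumerate}
When $d_1=\dots=d_n=d$ we write $E_{n,d}$ for $E_\bd$. In this case the B\'ezout number $\cD$ can be removed from the bound.
\begin{enumerate}[resume]
\item For all $d$ we have
\[
E_{n,d}\le\big(C\,n\log(2n)\big)^{n/2}\,\sqrt N.
\]
\item For fixed $n$ there is a constant $\kappa_n\in(0,\infty)$, given in \eqref{kappa}, such that
\[
\frac{E_{n,d}}{\sqrt N}\;\stackrel{d\to\infty}{\longrightarrow}\;\kappa_n.
\]
\end{enumerate}
\end{thm}

For one polynomial of degree $d$ the theorem gives $O(d^2)$ Newton steps on average. For any fixed number of equations of degree $d$ it gives $O(d^{3/2}\sqrt N)$ steps.

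\begin{rem}
The earlier analyses do not cover \eqref{homotopy}. In \cite{BP,lairez1} the zero being followed is, exactly or approximately, uniformly distributed among all zeros of the current system. No such property is known here. B\"urgisser and Cucker \cite{BC} treat a distinguished zero by summing over all zeros, and we borrow this idea. Their systems are isotropic gaussian perturbations of a fixed, well-conditioned one. In contrast, $f_0$ is random and the law of $f_t$ degenerates as $t\to0$. The square root of $\cD$ in part (1) comes from using moments of the condition number of order close to four. For gaussian systems these are finite by Shub and Smale \cite{bezout2}.
\end{rem}

\begin{rem}
We do not prove that $E_\bd$ is polynomial in $N$ for all degrees. For $n$ quadrics, for instance, our bound is exponential in $n$, and this case remains open. The theorem is about the homotopy \eqref{homotopy}; for other homotopies smaller step counts are known \cite{lairez2}.
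\end{rem}

\subsection{Organization}
Section \ref{sec:prelim} contains the integral formula and the random matrix estimate that we use. In Section \ref{sec:frame} we bring the homotopy into a normal form. Theorem \ref{main} is proved in Section \ref{sec:proof}, except for a lemma on the limit $d\to\infty$, which is the subject of Section \ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bombieri--Weyl product}\label{sec:bw}
The Bombieri--Weyl product on forms of degree $d$ is the hermitian product for which the monomials $\binom d\alpha^{1/2}X^\alpha$, $|\alpha|=d$, are orthonormal. On $\cH_\bd$ we take the sum over the $n$ components. This product is invariant under unitary changes of variables \cite[Theorem 16.3]{condition}.

\begin{lemma}\label{orthonormal}
Let $z,w_1,\dots,w_n$ be an orthonormal basis of $\C^{n+1}$. On forms of degree $d$ the functionals $h\mapsto h(z)$ and $h\mapsto d^{-1/2}Dh(z)w_k$, $1\le k\le n$, are orthonormal.
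\end{lemma}
\begin{proof}
By invariance we may take the standard basis $e_0,\dots,e_n$. The functionals are then the coordinates belonging to $X_0^d$ and $\sqrt d\,X_0^{d-1}X_k$.
\end{proof}

We equip $\PP^n$ with the Fubini--Study metric, of total volume $\pi^n/n!$, and represent its points by unit vectors. We put
\[
r(z):=1-|z_0|^2=\sin^2\operatorname{dist}(z,e_0).
\]
The function $\sqrt r$ is $1$-Lipschitz. If $z$ is uniform in $\PP^n$, then $r(z)$ has density $nr^{n-1}$ on $[0,1]$.

\subsection{An integral formula}
All gaussian variables in this paper are complex, centered and circularly symmetric. We call $a\in\C$ \emph{standard} if it is gaussian with $\mean|a|^2=1$. For a random variable $Y$ we write $|Y|_p:=(\mean|Y|^p)^{1/p}$. A vector $a\in\C^m$ with independent standard entries satisfies
\begin{equation}\label{moments}
\mean\Norm a^{2k}=m(m+1)\cdots(m+k-1).
\end{equation}

Let $h\in\cH_\bd$ have a gaussian law with nonsingular covariance, and let $\varphi_z$ be the density of $h(z)\in\C^n$. Let $\Phi(h,z)\ge0$ be measurable. The Kac--Rice formula states that
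\begin{equation}\label{kacrice}
\mean\sum_{z\in\PP^n:\,h(z)=0}\Phi(h,z)=\int_{\PP^n}\varphi_z(0)\,\mean\Big[\big|\det Dh(z)|_{z^\perp}\big|^2\,\Phi(h,z)\;\Big|\;h(z)=0\Big]\dd z;
\end{equation}
see \cite[Section 13.2]{BCSS} or \cite[Chapter 6]{AW}.

\subsection{Gaussian matrices with one short column}

\begin{lemma}\label{matrix}
Let $0<\tau\le1$, and let $M\in\C^{n\times n}$ have independent gaussian entries with variances in $[\tau,1]$. For $1\le p<2$ we have
\[
\mean|\det M|^2\,\Norm{M^{-1}}^{2p}\le n^p\,n!\;\Gamma(2-p)\,\tau^{1-p}.
\]
\end{lemma}
\begin{proof}
Let $\delta_k$ be the distance from the $k$-th column to the span of the others, and let $V_k^2$ be the Gram determinant of the others (with $V_1=1$ if $n=1$). Then $|\det M|=\delta_kV_k$, and the $k$-th row of $M^{-1}$ has norm $\delta_k^{-1}$. Hence
\[
|\det M|^2\,\Norm{M^{-1}}^{2p}\le|\det M|^2\Big(\sum_{k=1}^n\delta_k^{-2}\Big)^p\le n^{p-1}\sum_{k=1}^nV_k^2\,\delta_k^{2-2p}.
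\]
Given the other columns, $\delta_k$ is the modulus of the inner product of the $k$-th column with a fixed unit vector. So $\delta_k^2$ is exponentially distributed with some mean $\sigma^2\ge\tau$, and the conditional expectation of $\delta_k^{2-2p}$ is
\[
\sigma^{2-2p}\,\Gamma(2-p)\le\tau^{1-p}\,\Gamma(2-p).
\]
By the Cauchy--Binet formula $V_k^2$ is a sum of $n$ squared minors of size $n-1$. Each has expectation at most $(n-1)!$, so $\mean V_k^2\le n!$.
\end{proof}

\section{Geometric framework}\label{sec:frame}

The cost \eqref{cost} and the law of $f$ are unitarily invariant. We therefore fix $\zeta=e_0$ for the rest of the paper. Put $c:=f(e_0)$ and $g:=f-\diag(X_0^{d_i})\,c$. The homotopy becomes
\begin{equation}\label{normalform}
f_t=g+t\diag(X_0^{d_i})\,c.
\end{equation}
The two summands are orthogonal. Moreover, $c$ and $g$ are independent, and they have $n$ and $N-n$ independent standard coordinates, respectively. By \eqref{moments},
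\begin{equation}\label{cg}
\big|\,\Norm c\,\Norm g\,\big|_4\le2^{1/4}\sqrt{nN}.
\end{equation}

\subsection{The path of zeros}

\begin{lemma}\label{path}
Almost surely there is a unique smooth path $\zeta_t$, $0\le t\le1$, of simple zeros of $f_t$ with $\zeta_0=e_0$. With $\nu_t:=\Norm{M(f_t,\zeta_t)^{-1}}$ we have
\begin{equation}\label{costformula}
L(f,e_0)=\Norm c\,\Norm g\int_0^1\nu_t^2\dd t.
\end{equation}
If all degrees are equal to $d$, then
\begin{equation}\label{speed}
\Norm{\dot\zeta_t}\le d^{-1/2}\,\Norm c\,\big(1-r(\zeta_t)\big)^{d/2}\,\nu_t.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $M(g,e_0)$ has independent standard entries, so $e_0$ is almost surely a simple zero of $f_0$.

The systems with a singular zero lie in the zero set of a nonzero polynomial $P$ on $\cH_\bd$. Allow complex $t$ in \eqref{normalform}. Almost surely $P(f_1)\ne0$, so $t\mapsto P(f_t)$ has finitely many roots. Replacing $c$ by $e^{i\theta}c$ preserves the law of $f$ and rotates these roots. For all but finitely many $\theta\in[0,2\pi)$ no rotated root lies in $(0,1]$. By Fubini's theorem, almost surely no $f_t$ with $0<t\le1$ has a singular zero. The path now exists by the implicit function theorem and the compactness of $\PP^n$.

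The component of $\dot f_t$ orthogonal to $f_t$ has squared norm
\[
\Norm c^2-\frac{t^2\Norm c^4}{\Norm g^2+t^2\Norm c^2}=\frac{\Norm c^2\,\Norm g^2}{\Norm{f_t}^2}.
\]
Thus $\Norm{\dot f_t}_{f_t}=\Norm c\Norm g/\Norm{f_t}^2$, which gives \eqref{costformula}.

Finally, choose unit representatives with $\dot\zeta_t\perp\zeta_t$. For equal degrees, differentiating $f_t(\zeta_t)=0$ yields $\sqrt d\,M(f_t,\zeta_t)\dot\zeta_t=-(\zeta_t)_0^d\,c$. This implies \eqref{speed}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $0<R\le1$ we consider the part of the integral in \eqref{costformula} that is accumulated in the ball $\{r\le R\}$, together with a local substitute for the B\'ezout number:
\[
Y_R:=\int_0^1\nu_t^2\,\one_{\{r(\zeta_t)\le R\}}\dd t,\qquad B_R:=\prod_{i=1}^n\big(1+(d_i-1)R\big).
\]
Note that $L(f,e_0)=\Norm c\Norm g\,Y_1$ and $B_1=\cD$. All four parts of Theorem \ref{main} rest on the next estimate.

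\begin{prop}\label{mainstep}
For $0<R\le1$ we have $\;|Y_R|_{3/2}\le6\,n^{3/2}\,\big(6+\log(nB_R)\big)^2\,\sqrt{B_R}$.
\end{prop}

We first bound a sum over all zeros of $f_t$ in the ball.

\begin{lemma}\label{allzeros}
For $0<t\le1$ and $1\le p<2$ we have
\[
\mean\sum_{\substack{f_t(z)=0\\ r(z)\le R}}\Norm{M(f_t,z)^{-1}}^{2p}\le2\,\Gamma(2-p)\;n^{p+1}\,t^{2-2p}\,B_R\,\log\Big(1+\frac{B_R}{t^2}\Big).
\]
\end{lemma}
\begin{proof}
Put $a:=1-t^2$. Fix a unit vector $z$ and write $r=r(z)$. Choose an orthonormal basis $w_1,\dots,w_n$ of $z^\perp$ in which $w_2,\dots,w_n$ are orthogonal to $e_0$. Let $M$ be the matrix of $\diag(d_i^{-1/2})Df_t(z)|_{z^\perp}$ in this basis.

The components $f_{t,i}$ of $f_t$ are independent. By \eqref{normalform} and Lemma \ref{orthonormal}, the vector $(f_{t,i}(z),M_{i1},\dots,M_{in})$ has covariance $I-a\,u_iu_i^*$, where
\[
u_i=\big(z_0^{d_i},\ \sqrt{d_i}\,z_0^{d_i-1}(w_1)_0,\ 0,\dots,0\big)^T.
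\]
Bessel's inequality gives $\Norm{u_i}\le1$. So this covariance lies between $t^2I$ and $I$, and the same bounds hold for its Schur complements. Conditionally on $f_t(z)=0$ the entries of $M$ are therefore independent. Their variances lie in $[t^2,1]$ in the first column and equal $1$ in the other columns. Furthermore,
\[
\varphi_z(0)=\pi^{-n}\prod_{i=1}^n\frac1{1-a(1-r)^{d_i}},\qquad\big|\det Df_t(z)|_{z^\perp}\big|^2=\cD\,|\det M|^2.
\]
By \eqref{kacrice} and Lemma \ref{matrix} with $\tau=t^2$, the expectation in the statement is at most
\begin{equation}\label{radial}
\Gamma(2-p)\,n^{p+1}\,t^{2-2p}\int_0^Rr^{n-1}\prod_{i=1}^n\frac{d_i}{1-a(1-r)^{d_i}}\dd r.
\end{equation}

For every $d\ge1$ we have $(1-r)^{d-1}(1+(d-1)r)\le1$, and hence
\[
1-a(1-r)^d\ge1-\frac{a(1-r)}{1+(d-1)r}=\frac{dr+t^2(1-r)}{1+(d-1)r}.
\]
The last numerator is at least $dr$, and it is also at least $(dr+t^2)/2$. We use the first bound for $i\ge2$ and the second for $i=1$. The integral in \eqref{radial} is then at most
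\[
B_R\int_0^R\frac{2d_1}{d_1r+t^2}\dd r=2B_R\log\Big(1+\frac{d_1R}{t^2}\Big).
\]
Since $d_1R\le1+(d_1-1)R\le B_R$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainstep}]
Put $\Lambda:=6+\log(nB_R)$ and define $p$ by
\[
\frac1p=\frac12+\frac1\Lambda.
\]
Then $\frac32\le p<2$ and $2-p=4/(\Lambda+2)$. As $\Gamma(x)\le1/x$ on $(0,1]$, we get $2\,\Gamma(2-p)\le\Lambda$. We also have $\log(1+B_R/t^2)\le\Lambda+2\log(1/t)$.

The point $\zeta_t$ is one of the zeros of $f_t$. So Lemma \ref{allzeros} gives
\[
\big|\nu_t^2\,\one_{\{r(\zeta_t)\le R\}}\big|_p\le n\,(nB_R\Lambda)^{1/p}\;t^{\frac2\Lambda-1}\,\big(\Lambda+2\log(1/t)\big)^{1/p}.
\]
The substitution $t=e^{-\Lambda y/2}$ shows that
\[
\int_0^1t^{\frac2\Lambda-1}\big(\Lambda+2\log(1/t)\big)^{1/p}\dd t=\frac{\Lambda^{1+1/p}}2\int_0^\infty e^{-y}(1+y)^{1/p}\dd y\le\Lambda^{1+1/p}.
\]
By Minkowski's integral inequality,
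\[
|Y_R|_{3/2}\le|Y_R|_p\le n^{3/2}\,\Lambda^2\,\sqrt{B_R}\cdot(nB_R)^{1/\Lambda}\,\Lambda^{2/\Lambda}.
\]
The product of the last two factors is at most $e\cdot e^{2/e}<6$.
\end{proof}

\subsection{Proof of Theorem 1.1 (1)}
H\"older's inequality, \eqref{cg} and Proposition \ref{mainstep} with $R=1$ give
\[
E_\bd\le\big|\,\Norm c\,\Norm g\,\big|_3\;|Y_1|_{3/2}\le6\cdot2^{1/4}\,n^2\,\big(6+\log(n\cD)\big)^2\sqrt{\cD N},
\]
and $6\cdot2^{1/4}<8$.

\subsection{Proof of Theorem 1.1 (2)}
If $D\ge n^{1+\varepsilon}$, then $D/n\ge D^{\varepsilon/(1+\varepsilon)}$. Therefore
\[
N\ge\binom{n+D}n\ge\Big(\frac Dn\Big)^n\ge\cD^{\varepsilon/(1+\varepsilon)},
\]
that is, $\cD\le N^{1+1/\varepsilon}$. Since $D\ge n$, we also have $N\ge\binom{2n}n\ge2^n$, so $n\le\log_2N$. Inserting these two bounds into part (1) proves the claim.

\subsection{Proof of Theorem 1.1 (3)}
Let all degrees be equal to $d$. By \eqref{speed}, the path can move away from $e_0$ only at a cost that grows exponentially in $d\,r(\zeta_t)$. We use this to confine it to a ball whose local B\'ezout number does not depend on $d$.

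For $K\ge1$ put
\[
Z_K:=Y_{\min\{1,K/d\}},\qquad\rho:=\max_{0\le t\le1}d\,r(\zeta_t).
\]
For $R=\min\{1,K/d\}$ we have $B_R\le(2K)^n$ and $6+\log(nB_R)\le8n\sqrt K$. Proposition \ref{mainstep} thus gives
\begin{equation}\label{ZK}
|Z_K|_{3/2}\le C_1^n\,K^{\frac n2+1}.
\end{equation}
Let $K_0:=C_2\,n\log(2n)\ge1$, with $C_2$ so large that
\begin{equation}\label{K0}
2n\,C_1^n\,(16K)^{\frac n2+1}\le e^{K/48}\qquad\text{for all }n\ge1\text{ and }K\ge K_0.
\end{equation}

\begin{lemma}\label{tail}
For all $d$ and all $K\ge K_0$ we have $\Prob\{\rho>4K\}\le e^{-K/2}$.
\end{lemma}
\begin{proof}
Suppose that $\rho>4K$. Then $4K<d$. Since $r(\zeta_0)=0$, there is an interval $J\subset[0,1]$ on which $r(\zeta_t)$ passes from $K/d$ to $4K/d$ and stays between these values. The function $\sqrt r$ is $1$-Lipschitz, so \eqref{speed} and the Cauchy--Schwarz inequality give
\[
\sqrt{K/d}\le\int_J\Norm{\dot\zeta_t}\dd t\le d^{-1/2}\,\Norm c\,e^{-K/2}\int_J\nu_t\dd t\le d^{-1/2}\,\Norm c\,e^{-K/2}\sqrt{Z_{4K}}.
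\]
Hence $\Norm c^2Z_{4K}\ge e^K$.

By \eqref{moments} we have $\big|\Norm c^2\big|_3\le2n$. The inequalities of Markov and H\"older, together with \eqref{ZK} and \eqref{K0}, now yield
\[
\Prob\{\rho>4K\}\le e^{-K}\cdot2n\,|Z_{4K}|_{3/2}\le e^{-K+K/48}.\qedhere
\]
\end{proof}

Put $K_j:=4^jK_0$. On the event $\{\rho\le K\}$ we have $Y_1=Z_K$. Consequently,
\[
Y_1\le Z_{4K_0}+\sum_{j\ge0}Z_{16K_j}\,\one_{\{\rho>4K_j\}}.
\]
We apply H\"older's inequality with $\frac34=\frac23+\frac1{12}$. By \eqref{ZK}, \eqref{K0} and Lemma \ref{tail},
\[
\big|Z_{16K_j}\,\one_{\{\rho>4K_j\}}\big|_{4/3}\le e^{K_j/48}\,e^{-K_j/24}=e^{-K_j/48}.
\]
The sum of these terms is bounded by an absolute constant. Using \eqref{ZK} for $Z_{4K_0}$ we obtain
\begin{equation}\label{Ybound}
|Y_1|_{4/3}\le C_1^n(4K_0)^{\frac n2+1}+\sum_{j\ge0}e^{-4^j/48}\le\big(C\,n\log(2n)\big)^{n/2}.
\end{equation}
By \eqref{cg} and H\"older's inequality, $E_{n,d}\le2^{1/4}\sqrt{nN}\,|Y_1|_{4/3}$. This is the assertion, after enlarging $C$.

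\subsection{Proof of Theorem 1.1 (4)}\label{sec:part4}
We realize the homotopies of all degrees on one probability space. Let $c$ and $a_\alpha$, for $\alpha\in\mathbb Z_{\ge0}^n\setminus\{0\}$, be independent vectors in $\C^n$ with independent standard entries. In degree $d$ we take
\[
g=\sum_{1\le|\alpha|\le d}a_\alpha\,\sqrt{\frac{d!}{(d-|\alpha|)!\,\alpha!}}\;X_0^{d-|\alpha|}X_1^{\alpha_1}\cdots X_n^{\alpha_n}.
\]
The limiting object is the Bargmann--Fock series without constant term,
\[
G(y):=\sum_{\alpha\ne0}a_\alpha\,\frac{y^\alpha}{\sqrt{\alpha!}},\qquad y\in\C^n.
\]
In Lemma \ref{limit} below we show the following. Almost surely the equation $G(y_t)=-tc$ has a path of regular solutions $y_t$, $0\le t\le1$, with $y_0=0$, and
\[
Y_1\;\stackrel{d\to\infty}{\longrightarrow}\;Y:=\int_0^1e^{\Norm{y_t}^2}\,\Norm{DG(y_t)^{-1}}^2\dd t.
\]
By the strong law of large numbers, $\Norm g/\sqrt N\to1$ almost surely. So \eqref{costformula} shows that $L(f,e_0)/\sqrt N\to\Norm c\,Y$ almost surely.

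By \eqref{Ybound} the variables $Y_1$ are bounded in $L^{4/3}$, uniformly in $d$. By \eqref{moments} the variables $\Norm c\Norm g/\sqrt N$ are bounded in $L^{20}$. Hence $L(f,e_0)/\sqrt N$ is bounded in $L^{5/4}$, and in particular uniformly integrable. It follows that $E_{n,d}/\sqrt N$ converges to the finite number
\begin{equation}\label{kappa}
\kappa_n:=\mean\Big[\Norm c\int_0^1e^{\Norm{y_t}^2}\,\Norm{DG(y_t)^{-1}}^2\dd t\Big].
\end{equation}
The random variable in brackets is almost surely positive, so $\kappa_n>0$.

\section{The limit homotopy}\label{sec:limit}

We keep the notation of Section \ref{sec:part4}.

\begin{lemma}\label{limit}
Almost surely $G$ is entire, the path $y_t$ exists on $[0,1]$, and $Y_1\to Y$ as $d\to\infty$.
\end{lemma}
\begin{proof}
Put $G_d(y):=g(1,y/\sqrt d)$. Then
\[
G_d(y)=\sum_{1\le|\alpha|\le d}a_\alpha\,\sqrt{\frac{d!}{(d-|\alpha|)!\,d^{|\alpha|}}}\;\frac{y^\alpha}{\sqrt{\alpha!}}.
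\]
The first square root is at most $1$ and tends to $1$ for each $\alpha$. For every $s>0$ the series $\sum_\alpha\Norm{a_\alpha}s^{|\alpha|}/\sqrt{\alpha!}$ has finite expectation. Thus, almost surely, $G$ is entire and $G_d\to G$ locally uniformly, together with all derivatives.

The matrix $DG(0)$ is almost surely invertible. Let $y_t$ be the maximal solution of
\[
\dot y_t=-DG(y_t)^{-1}c,\qquad y_0=0,
\]
in the open set $\{\det DG\ne0\}$. It satisfies $G(y_t)=-tc$. Define $y^{(d)}_t$ in the same way from $G_d$. Solutions of differential equations depend continuously on the vector field. So on each compact interval on which $y_t$ exists, $y^{(d)}_t$ exists for large $d$ and converges uniformly to $y_t$. By \eqref{normalform} and the uniqueness in Lemma \ref{path}, for such $t\in[0,1]$ we have
\begin{equation}\label{chart}
\zeta_t=\big[1:y_t^{(d)}/\sqrt d\,\big],\qquad d\,r(\zeta_t)=\frac{\Norm{y^{(d)}_t}^2}{1+\Norm{y^{(d)}_t}^2/d}\;\longrightarrow\;\Norm{y_t}^2.
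\end{equation}

Suppose that $y_t$ ceases to exist at a time $T\in(0,1]$. Then it either accumulates at a critical point of $G$ or is unbounded.

In the first case $-Tc$ is a critical value of $G$. The critical set is a proper analytic subset of $\C^n$, hence a countable union of manifolds of real dimension at most $2n-2$. The real multiples of critical values therefore form a null set. Since $c$ is independent of $G$, this case has probability zero.

In the second case \eqref{chart} shows that $\rho\to\infty$ as $d\to\infty$. By Fatou's lemma and Lemma \ref{tail}, this has probability at most $e^{-K/2}$ for every $K\ge K_0$, hence probability zero. So $y_t$ exists on $[0,1]$ almost surely.

It remains to compute the limit of $\nu_t$. Write $x=y^{(d)}_t/\sqrt d$, and let $\Pi\colon\C^n\to\zeta_t^\perp$ send $w$ to the orthogonal projection of $(0,w)$. The singular values of $\Pi$ lie between $(1+\Norm x^2)^{-1/2}$ and $1$. By Euler's identity $Df_t(\zeta_t)$ vanishes on $\zeta_t$, so homogeneity gives
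\[
M(f_t,\zeta_t)\,\Pi=(1+\Norm x^2)^{-\frac{d-1}2}\,DG_d\big(y^{(d)}_t\big).
\]
It follows that $\nu_t\to e^{\Norm{y_t}^2/2}\,\Norm{DG(y_t)^{-1}}$ uniformly on $[0,1]$. Hence $Y_1\to Y$.
\end{proof}

\end{document}
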